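# Universality of the Free Energy of a Closed Hyperbolic 3-Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis, Lê and Mariño proved that every term in the 't Hooft expansion of the LMO invariant converges near zero. They asked how these terms continue analytically, and whether they can be computed for a closed hyperbolic manifold. We show that on hyperbolic manifolds the expansion contains every vertex model on the square lattice with integer weights. For each such model we construct a closed hyperbolic integral homology sphere whose planar limit vanishes and whose genus one free energy is exactly twice the logarithm of the zeta function of the model, after an elementary change of variable. The trivial model gives Dedekind's eta function, and so a natural boundary. Wang tiles show that no algorithm decides whether the genus one free energy of a closed hyperbolic 3-manifold is zero, or is entire. We also prove that every rational homology sphere has the same free energy as a hyperbolic one, up to any prescribed genus.

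*Key words:* Chern–Simons theory; LMO invariant; free energy; planar limit; hyperbolic 3-manifolds; vertex models; Wang tiles; undecidability.

## 1 Introduction

### 1.1 The free energy beyond Seifert manifolds

Let $M$ be a rational homology sphere. Let $Z_M(N,\hbar)$ be its LMO invariant [LMO], normalized as the Århus integral [BGRT] and evaluated in the $\mathfrak{gl}_N$ weight system. The *free energy* of $M$ is

$$\log Z_M(N,\hbar)=\sum_{g\ge 0}F_{M,g}(\tau)\,\hbar^{2g-2},\qquad \tau=N\hbar .$$

Garoufalidis, Lê and Mariño [GLM] proved that the series $F_{M,g}$ converge in a common disk. They then raised two problems.

* Is the radius of convergence independent of $g$, and do the $F_{M,g}$ continue as multivalued functions outside a set of singularities independent of $g$? [GLM, Question 7.1]
* Can the free energy, or at least the planar limit $F_{M,0}$, be computed for a closed hyperbolic manifold? [GLM, Question 7.2]

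The background is large $N$ duality [GV], according to which the $F_{M,g}$ should be the amplitudes of a closed string theory. For lens spaces they are polylogarithms [GLM]. For Seifert manifolds they come from a matrix model [Mr], and in the spherical case they are governed by an algebraic spectral curve and the topological recursion [BE, BB]. One might hope for a similar description of every 3-manifold. We show that the hyperbolic case is as complicated as two-dimensional statistical mechanics.

### 1.2 The zeta function of a vertex model

A *vertex model* is an integer matrix $R=(R_{ij}^{kl})$ acting on $\mathbb Z^m\otimes\mathbb Z^m$. For a subgroup $\Lambda\subset\mathbb Z^2$ of finite index, its partition function on the torus $\mathbb Z^2/\Lambda$ is

$$P_R(\Lambda)=\sum_{h,v:\ \mathbb Z^2/\Lambda\to\{1,\dots,m\}}\ \prod_{p\in\mathbb Z^2/\Lambda}R_{h(p),\,v(p)}^{\,h(p+e_1),\,v(p+e_2)} .$$

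Its *zeta function* is

$$\zeta_R(x)=\exp\sum_{\Lambda}\frac{P_R(\Lambda)}{[\mathbb Z^2:\Lambda]}\,x^{[\mathbb Z^2:\Lambda]} .$$

The dimer, six-vertex and eight-vertex models with integer weights are examples. A matrix of zeros and ones is a set of Wang tiles. In that case $P_R(\Lambda)$ counts the $\Lambda$-periodic tilings, and $\zeta_R$ is Lind's zeta function [Li] of the corresponding $\mathbb Z^2$ shift of finite type.

### 1.3 Statement of our results

Throughout the paper,

$$x(\tau)=\bigl(2\sinh(\tau/2)\bigr)^{16}.$$

**Theorem 1.1.** *For every vertex model $R$ there is a closed hyperbolic integral homology sphere $M_R$ such that*

$$F_{M_R,0}(\tau)=0,\qquad F_{M_R,1}(\tau)=2\log\zeta_R\bigl(x(\tau)\bigr).$$

*A surgery presentation of $M_R$ can be computed from $R$.*

Thus $Z_{M_R}(N,\tau/N)$ tends to $\zeta_R(x(\tau))^2$, coefficient by coefficient, as $N\to\infty$. Hyperbolicity comes from the next theorem.

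**Theorem 1.2.** *For every rational homology sphere $M_0$ and every $G\ge0$ there is a closed hyperbolic manifold $M$ with $H_1(M)\cong H_1(M_0)$ and*

$$F_{M,g}=F_{M_0,g}\qquad\text{for all } g\le G.$$

*Such an $M$ can be computed from $M_0$ and $G$.*

Each Taylor coefficient of $F_{M,g}$ is computable, and so is the homeomorphism type of $M$ [Ku]. The function $F_{M,1}$ as a whole behaves differently.

**Corollary 1.3.** *No algorithm decides, for a given closed hyperbolic integral homology sphere $M$, whether $F_{M,1}=0$. The same holds for the questions whether $F_{M,1}$ is entire and whether its radius of convergence is at least $1$.*

So there is no effective description of all free energies, by spectral curves or otherwise, from which their dominant singularities could be located.

### 1.4 Some calculations

The model with $m=1$ and $R=(1)$ gives Dedekind's eta function.

**Corollary 1.4.** *There is a closed hyperbolic integral homology sphere $M$ with*

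$$F_{M,0}(\tau)=0,\qquad F_{M,1}(\tau)=-2\sum_{k\ge1}\log\Bigl(1-\bigl(2\sinh(\tau/2)\bigr)^{16k}\Bigr).$$

*The function $F_{M,1}$ is holomorphic in the component of $\{|2\sinh(\tau/2)|<1\}$ that contains $0$. This is a bounded Jordan domain, and its boundary is a natural boundary.*

Both parts of the first problem therefore have a negative answer for this manifold. Corollary 1.4 also answers the second problem in genus zero and one. For nonzero planar limits, apply Theorem 1.2 to a lens space. This gives hyperbolic manifolds whose $F_{M,g}$, up to any chosen genus, are the polylogarithms of [GLM, Theorem 1.4].

Our manifolds are large and are built for the purpose. We do not compute $F_{M_R,g}$ for $g\ge2$.

### 1.5 The method and earlier work

We perform surgery along a honeycomb graph, with Hopf links on the edges and Borromean braids at the vertices. This is a form of clasper surgery [Ha]. The skein relation expands $Z_M$ as a sum over surfaces that map to the honeycomb. A Gauss–Bonnet inequality shows that none of them is a sphere and that the tori are coverings. The weight of a covering is found exactly, to all orders in $\tau$, from the action of the Borromean braid on a free group.

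Several ideas come from elsewhere.

* That planarity governs the top coefficient of the weight system is due to 't Hooft and Bar-Natan [BN]. Meilhan and Yasuhara [MY, Lemma 3.2], following Kanenobu, showed that certain nonplanar claspers preserve the lowest HOMFLY coefficient.
* Our curvature count is a version of Gersten's weight test [Ge], and of the Euler characteristic obstruction to planar covers and emulators of graphs [Hl].
* Writing a mapping class as the exponential of a sum of loops goes back to Kawazumi and Kuno [KK], and to Tsuji [Ts] for HOMFLY skein algebras.
* Kawauchi [Ka2] and Ito [It] constructed distinct knots that share finitely many HOMFLY coefficient polynomials, in Ito's case for braided satellites of bounded winding number. These are the closest precedents for Theorem 1.2.
* Sums over coverings of a torus, in two orientations, are familiar from two-dimensional Yang–Mills theory [GT, Di].

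## 2 The LMO invariant with Wilson loops

### 2.1 Conventions

Let $Z$ be the framed Kontsevich integral of parenthesized tangles, defined with a rational Drinfeld associator; see [Oh]. Let $W$ be the weight system of $\mathfrak{gl}_N$ with the trace form, with a factor $\hbar^d$ in degree $d$. Our tangles have two kinds of components. *Wilson lines* are colored by $\mathbb C^N$, and *surgery strands* take values in $U(\mathfrak{gl}_N)$. Put

$$t=e^{\tau},\qquad z=e^{\hbar/2}-e^{-\hbar/2}.$$

Wilson lines satisfy the framed HOMFLY relations. A positive crossing $\sigma$ satisfies $\sigma-\sigma^{-1}=z$, a positive curl equals $t^{1/2}$, and a trivial circle equals $(t^{1/2}-t^{-1/2})/z$.

The Århus integral extends to a group-like invariant $Z(M,\ell)$ of framed oriented links $\ell$ in a rational homology sphere $M$ [BGRT, CHM]. Regard $\ell$ as a union of Wilson loops and put $\langle\ell\rangle_M=WZ(M,\ell)/Z_M(N,\hbar)$.

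**Lemma 2.1.** *If $\ell$ has $k$ components, then $\langle\ell\rangle_M\in\mathbb Q[N][[\hbar]]$ and $\hbar^k\langle\ell\rangle_M\in\mathbb Q[[\tau,\hbar]]$. If $M=S^3$, then $\hbar^k\langle \ell\rangle$ is congruent modulo $\hbar$ to the product of the $\hbar\langle\ell_i\rangle$ over the components $\ell_i$.*

*Proof.* Since $Z(M,\ell)$ is group-like, the quotient is a series of diagrams in which every component meets $\ell$. By the STU relation we may take them to be chord diagrams. A chord diagram of degree $d$ is a ribbon graph with $k$ vertices and, say, $b$ faces. Its value is $N^b\hbar^d=\tau^b\hbar^{k-\chi}$, where $\chi=k-d+b\le2k$. This proves the first statement.

By the skein relation, changing a crossing between different components changes $\hbar^k\langle\ell\rangle$ by a multiple of $\hbar^2$. In $S^3$, such changes make the link split. ∎

### 2.2 Insertions

Give $\hbar^d u$ the *weight* $2d-k$ if $u$ is an element of Poincaré–Birkhoff–Witt degree $k$ in a tensor power of $U(\mathfrak{gl}_N)$. Let $\widehat U$ be the algebra of series whose terms have nonnegative weights tending to infinity.

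Let $L\subset S^3$ be a surgery link for a rational homology sphere $M_0$. Suppose that some of its components pass through disjoint boxes as trivial strands, each such component exactly once. Move the boxes side by side and view $L$ as the closure of a string link stacked on them. For $u\in\widehat U$ on the strands in the boxes, multiply the normalized Kontsevich integral of this string link by $u$ and apply formal Gaussian integration. Call the result $\Phi(u)$, scaled so that $\Phi(1)=1$.

**Lemma 2.2.** *The map $\Phi$ is linear and sends elements of weight at least $2k$ into $\hbar^k\mathbb Q[[\hbar]]$. Moreover:*

*(a) if $u$ is the invariant of string links with zero linking matrix placed in the boxes, and $M$ is the result of surgery on the new link, then $\Phi(u)=Z_M/Z_{M_0}$;*

*(b) if $u$ is the invariant of Wilson loops $\ell$ placed in the boxes, then $\Phi(u)=\langle\ell\rangle_{M_0}$.*

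*Proof.* In symmetrized form the Kontsevich integral is $e^Q$ times an element of $\widehat U$, where $Q$ is the sum of struts given by the linking matrix. Its product with $u$ is computed by the Baker–Campbell–Hausdorff formula, which attaches trees to the legs of the two factors [BGRT]. Each new trivalent vertex raises the weight by one. So the product is $e^Q$ times an element of $\widehat U$ whose weight is at least that of $u$. Gaussian integration replaces two legs by $\hbar^{-1}$, and so preserves weight. Statements (a) and (b) are the definitions of the invariants involved. ∎

## 3 The $\mathfrak{gl}_N$ weight system on Brunnian string links

### 3.1 Trace words

Fix $n$ surgery strands and one open Wilson line to their left. All identities in this section hold for all $N$ at once. A chord from the line to strand $i$ has the value

$$y_i=\hbar\sum_{a,b}E_{ab}\otimes E^{(i)}_{ba},$$

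a matrix with entries in $U(\mathfrak{gl}_N)^{\otimes n}[[\hbar]]$. For a word $w=i_1\cdots i_k$ put

$$y_w=y_{i_1}\cdots y_{i_k},\qquad p_w=\hbar\operatorname{tr}y_w,\qquad p_\emptyset=\tau .$$

Thus $y_i$ has weight $1$, $\hbar$ and $\tau$ have weight $2$, and $p_w$ has weight $k+2$. Let $\mathcal P$ be the complete algebra generated by $\hbar$ and the $p_w$. Let $\mathcal M$ be the complete algebra generated by $\mathcal P$ and the $y_i$.

Entries of different $y_i$ commute, and

$$[(y_i)_{ab},(y_i)_{cd}]=\hbar\bigl(\delta_{ad}(y_i)_{cb}-\delta_{bc}(y_i)_{ad}\bigr).\tag{3.1}$$

A *shuffle* of $p_{w_1}\cdots p_{w_r}$, or of $p_{w_1}\cdots p_{w_r}y_w$, is the same contraction of indices with the entries multiplied in some other order. By (3.1), exchanging two entries of $y_i$ produces an error with one letter fewer and of higher weight. There are two cases.

* If the entries belong to different factors, the error is $\hbar^2$ times shuffles in which those factors are merged.
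* If they belong to one factor, with word $aibic$, then up to sign and shuffling that factor is replaced by $p_{bi}\,y_{ac}-p_b\,y_{aic}$, or by $p_{bi}\,p_{ac}-p_b\,p_{aic}$.

By induction all shuffles lie in $\mathcal P$ or $\mathcal M$, and $[\mathcal P,\mathcal M]\subset\hbar^2\mathcal M$.

Choose a representative of each nonempty cyclic word, and order the representatives. The ordered monomials in the corresponding $p_w$ form a topological basis of $\mathcal P$ over $\mathbb Q[[\tau,\hbar]]$. Their products with the $y_w$ form a basis of $\mathcal M$. They span by the above. They are independent because their leading symbols are trace polynomials in generic matrices, which satisfy no relation for all $N$ [Pr].

Let $\mathfrak m\subset\mathcal P$ be the closed ideal generated by the $p_w$ with $w\ne\emptyset$. It is the kernel of the counit. Put

$$\mathbb A=\mathcal M/(\hbar\mathcal M+\mathfrak m\mathcal M)=\mathbb Q[[\tau]]\langle\!\langle y_1,\dots,y_n\rangle\!\rangle,\qquad \mathbb L=\mathfrak m/(\hbar\mathfrak m+\mathfrak m^2).$$

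The nonempty cyclic words form a topological basis of $\mathbb L$. The *pattern* of a cyclic word is obtained by shrinking every run of equal letters to one letter.

An error term for a single factor survives in $\mathbb A$ or $\mathbb L$ only if one of its traces is empty. In that case two equal neighboring letters have been merged into one. Hence:

> $(*)$ In $\mathbb A$ or $\mathbb L$, a shuffle of $y_w$ or $p_w$ equals $y_w$ or $p_w$ plus terms of higher weight, in which runs of $w$ are shortened but not deleted.

In particular $\mathbb L$ is graded by patterns.

### 3.2 Loops with fingers

Number the Wilson line $0$, and let $s_j$ be the braid generator that exchanges positions $j-1$ and $j$. The pure braids in which only strand $0$ moves form a free group on

$$X_j=s_1^{-1}\cdots s_{j-1}^{-1}\,s_j^2\,s_{j-1}\cdots s_1,\qquad 1\le j\le n .$$

In $X_j$ the line passes on one fixed side of the intermediate strands. We call that side the *back*.

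We group the surgery strands in one parenthesis and use the same symbol for a tangle and its invariant $WZ$. The logarithm of $Z(X_j)$ is a Lie series in horizontal chords, and it vanishes when strand $0$ is deleted. It therefore lies in the free Lie algebra on the chords that leave strand $0$. It also vanishes when strand $j$ is deleted. So

$$X_j=1+y_j+(\text{longer words in the }y_i,\text{ each containing }y_j).\tag{3.2}$$

Let $T$ be the linear operation that closes the Wilson line on the left. For $w=i_1\cdots i_k$ put

$$T_w=T\bigl((X_{i_1}-1)\cdots(X_{i_k}-1)\bigr).$$

We call this a *loop with $k$ fingers*. Each finger reaches from the back around one surgery strand, and $T_w$ is the alternating sum over all ways of keeping or omitting the fingers. We also allow fingers $X_i^{-1}-1$, and loops with reversed orientation.

**Lemma 3.1.** *For $w\neq\emptyset$, the element $\hbar T_w$ lies in $\mathfrak m$ and equals $p_w$ plus terms of higher weight. Its class in $\mathbb L$ involves only cyclic words that contain the pattern of $w$ as a cyclic subsequence. The same holds, up to the sign of the leading term, if some fingers are inverted.*

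*Proof.* By (3.2), the open line carries $y_w$ plus longer words $y_{w'}$ that contain $w$ as a subsequence. Closing the line adds associators and local factors along the closing arc. The new chords end outside the segment that carries $w'$. Resolving a chord with both ends on the Wilson loop gives a factor $\hbar$, creates at most one new circle, and leaves that segment intact.

So every term is a multiple, by an element of $\mathbb Q[\hbar]$, of a shuffled product of $p$'s, one of which contains $w'$. Now apply $(*)$. ∎

It follows that the ordered monomials in the $\hbar T_w$ are another topological basis of $\mathcal P$. A *cluster* is an element

$$c\,\hbar^{r-2}\,T_{w_1}\cdots T_{w_r},\qquad r\ge1,\quad w_j\ne\emptyset,\quad c\in\mathbb Q[[\tau,\hbar]].$$

Geometrically it is a stack of $r$ loops with fingers. A word or a cluster is *full* if each of the $n$ letters occurs in it. For $n\geq3$, full clusters have positive weight. A framed string link is *Brunnian* if deleting any one strand makes it trivial.

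**Proposition 3.2.** *If $\beta$ is a Brunnian string link with $n\ge3$ strands, then $\log WZ(\beta)$ is a convergent sum of full clusters.*

*Proof.* The series $\log Z(\beta)$ consists of connected diagrams. The weight system turns a connected diagram of degree $d$ with $k$ legs into a signed sum of connected surfaces of Euler characteristic $k-d$. A surface of genus $g$ contributes $\hbar^{2g-2}$ times a shuffled product of $p$'s, one for each boundary circle. Hence $f=\hbar^2\log WZ(\beta)$ lies in $\mathcal P$.

Expand $f$ in monomials in the $\hbar T_w$. Deleting strand $i$ kills $f$ and the monomials that contain $i$. It sends the other monomials to basis elements for $n-1$ strands. So every monomial that occurs contains $i$. ∎

### 3.3 The Borromean braid

Let $n=3$ and write $A,B,C$ for $X_1,X_2,X_3$. Consider the Brunnian braid and the loop

$$\beta=s_2^{-2}s_3^{2}s_2^{2}s_3^{-2},\qquad \ell=T\bigl((A-1)(B^{-1}-1)(C-1)\bigr).$$

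Let $\bar\ell$ be $\ell$ with its orientation reversed. Call a full cluster *negligible* if $r\ge2$, or $\hbar$ divides $c$, or the pattern of $w_1$ has length at least $4$.

**Proposition 3.3.** *We have*

$$\log WZ(\beta)=-\hbar^{-1}t^{-1/2}(\ell+\bar\ell)+(\text{a convergent sum of negligible clusters}).$$

The important point is that the main term has exactly three fingers, to all orders in $\tau$.

*Proof.* Put $f=\hbar^2\log WZ(\beta)\in\mathfrak m$. We find the relevant part of $f$ from its commutator with $A$.

*Step 1: derivations.* For $h\in\mathfrak m$, the map $D_h=\hbar^{-2}[h,\cdot\,]$ induces a derivation of $\mathbb A$ that depends only on the class of $h$ in $\mathbb L$. By (3.1) and $(*)$,

$$D_{p_w}(y_j)=\sum_{w=ajb}(y_{jba}-y_{baj})+(\text{terms with shortened runs}).\tag{3.3}$$

Every word on the right begins or ends with $j$, and closes up to a cyclic word with the pattern of $w$.

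Let $\mathbb J\subset\mathbb A$ be the closed span of the words that are *not* of the form $1^*2^*3^*1^*$, where a star denotes any nonnegative power. A word lies in $\mathbb J$ as soon as one of its subsequences does. So $\mathbb J$ is an ideal, and by (3.3) every $D_h$ preserves it. For $h\in\mathbb L$ involving only full words, we claim:

1. If $h$ has no component of pattern $123$, then $D_h\mathbb A\subset\mathbb J$.
2. $D_h^2\mathbb A\subset\mathbb J$.
3. If $h$ has pattern $123$ and $D_hA\in\mathbb J$, then $h=0$.

Claim 1 holds because a full word outside $\mathbb J$ closes up to the pattern $123$.

For Claim 2, take a full word $w_1$ and replace one of its letters $j$ by a full word $w_2$ that begins or ends with $j$. We must show that the result lies in $\mathbb J$, and we may assume that neither $w_1$ nor $w_2$ does. If $j=1$, the result contains the subsequence $32$. If $j=2$, then $w_2$ has the form $2^a3^b1^c$ with $a,b,c>0$ and is followed by a $3$, which gives $313$. If $j=3$, then $w_2$ has the form $1^a2^b3^c$ and is preceded by a $2$, which gives $212$.

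For Claim 3, the term of lowest weight in $D_{p_w}A$, for $w=1^a2^b3^c$, is $[y_1^a,\,y_2^by_3^c]$. These elements are independent in $\mathbb A/\mathbb J$ over $\mathbb Q[\tau]$.

*Step 2: the action of $\beta$.* Conjugation by $s_2^{-2}$ fixes $C$ and conjugates $A$ and $B$ by $AB$. Conjugation by $s_3^{-2}$ fixes $A$ and conjugates $B$ and $C$ by $BC$. Composing these rules gives

$$\beta A\beta^{-1}=\lambda A\lambda^{-1},\qquad \lambda=C^{-1}B'^{-1}CB',\qquad B'=ABA^{-1}.$$

Let $I_j$ be the ideal of $\mathbb A$ generated by $y_j$. It contains $X_j^{\pm1}-1$, and $\mathbb J$ contains $I_3I_2$ and $I_2I_1I_3$. Put $g=(B^{-1}-1)(C-1)$. Modulo $\mathbb J$,

$$\lambda-1=C^{-1}B'^{-1}(CB'-B'C)\equiv(B'^{-1}-1)(C-1)\equiv Ag .$$

Also $\lambda^{\pm1}-1\in I_2\cap I_3$, so $\lambda A\lambda^{-1}-A\equiv[\lambda-1,A]$. Since $\beta A\beta^{-1}=\exp(D_f)A$, Claim 2 gives

$$D_fA\equiv[Ag,A]\pmod{\mathbb J}.\tag{3.4}$$

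*Step 3: a skein identity.* Add a second Wilson line on the far left. Let $\sigma$ be its crossing with line $0$, and let $\operatorname{Tr}$ denote its closure. The map $\operatorname{Tr}$ is linear on both sides over braids that do not involve the new line. It satisfies $\operatorname{Tr}\sigma=t^{1/2}$ and $T(u)=\operatorname{Tr}(\sigma^{-1}u\sigma)$.

Put $g'=\sigma^{-1}g\sigma$. The braid relations give

$$\sigma^{-1}A\sigma A=A\sigma A\sigma^{-1},\qquad Ag'=g'A .$$

For the second identity, note that conjugation by $s_1\sigma$ takes $A$ to $\sigma^2$ and takes $g'$ to a combination of words in $s_2,s_3$. Hence $T(g)$ commutes with $A$, and

$$T(Ag)\,A=\operatorname{Tr}(\sigma^{-1}A\sigma A\,g')=A\operatorname{Tr}(\sigma A\sigma^{-1}g').$$

Using $\sigma-\sigma^{-1}=z$ twice, we find

$$\sigma A\sigma^{-1}g'=\sigma Ag\sigma-z\,g\sigma A=\sigma^{-1}Ag\sigma+z\,Ag\sigma-z\,g\sigma A .$$

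The closure of the right side is $T(Ag)+zt^{1/2}(Ag-gA)$. Since $\ell=T(Ag)-T(g)$, we obtain the exact identity

$$[\ell,A]=zt^{1/2}\,[A,Ag].\tag{3.5}$$

*Step 4: conclusion.* Put $h=f+t^{-1/2}\hbar(\ell+\bar\ell)$. Deleting any strand kills $h$, so its expansions involve only full monomials.

The automorphism $\kappa:E_{ab}\mapsto-E_{ba}$ preserves the trace form, so it fixes $f$. It reverses Wilson loops, so it exchanges $\ell$ and $\bar\ell$ and fixes $h$. By $(*)$ it reverses patterns.

By Lemma 3.1 the class of $\hbar\ell$ has no component of pattern $132$. Hence that of $\hbar\bar\ell$ has none of pattern $123$. Equations (3.4) and (3.5), with Claim 1, now give $D_hA\in\mathbb J$. By Claims 1 and 3, the class of $h$ has no component of pattern $123$. Applying $\kappa$, it has none of pattern $132$ either.

Finally, expand $h$ in monomials in the $\hbar T_w$. By Lemma 3.1, only the $\hbar T_w$ with patterns of length $3$ contribute to such patterns in $\mathbb L$, and they do so triangularly. So their coefficients are divisible by $\hbar$. This says that $\hbar^{-2}h$ is a sum of negligible clusters. ∎

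## 4 Surgery along a graph

### 4.1 A state sum

Let $\Gamma$ be a simple bipartite graph of constant valence $n\ge3$, embedded in a rational homology sphere $M_0$. Its neighborhood is a union of balls and tubes. Give each edge a finite nonempty set of *colors*.

For each edge and each of its colors, place a $0$-framed Hopf link along the edge. Its components bound two long thin disks, which start in the two end balls and clasp in the middle of the tube. Hopf links of different colors are parallel and unlinked. Surgery on all these links gives back $M_0$.

In each ball, the short ends of the disks form the strands of a box, and the disks lie in front of the strands. In this box we tie a product of Brunnian string links. Each factor uses $n$ strands, one from each edge at the vertex, and passes behind the remaining strands. Let $M$ be the result of surgery on the new link. The linking matrix has not changed, so $H_1(M)\cong H_1(M_0)$.

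Each factor is conjugate, by a braid, to a string link on the first $n$ strands of its box. Conjugation by the invariant of a braid preserves weights and takes invariants of tangles to invariants of the conjugated tangles. So the expansions of Section 3 apply to every factor. The resulting loops meet the disks only at the tips of their fingers.

Expand the exponential of each factor, and call a term $K$ of the product a *configuration*. It is a finite stack of full clusters in each box. Let $c_K\in\mathbb Q[[\tau,\hbar]]$ be the product of their coefficients $c$ and of the inverse factorials from the exponentials. Write $r_\alpha$ for the number of loops in a cluster $\alpha$.

Two fingers are *opposite* if they pierce the two disks of one Hopf link. A *contraction* $S$ is a set of pairs of opposite fingers such that every finger belongs to at least one pair.

**Proposition 4.1.** *We have*

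$$\frac{Z_M}{Z_{M_0}}=\sum_{K,S}\pm\,c_K\,\hbar^{\sum_\alpha(r_\alpha-2)}\,z^{|S|}\,\langle \ell_{K,S}\rangle_{M_0},\tag{4.1}$$

*where $\ell_{K,S}$ is obtained from the loops of $K$ by dragging the fingers to the middle of the tubes and making an oriented smoothing at one crossing for each pair in $S$. The sign is a product over the pairs in $S$. The sum converges in $\mathbb Q[N][[\hbar]]$.*

*Proof.* By Lemma 2.2 we may evaluate $\Phi$ on each configuration separately, as an invariant of Wilson loops in $M_0$.

Consider one Hopf link, and let $E$ and $E'$ be the sets of fingers through its two disks. Surgery on the Hopf link clasps the strands through one disk with the strands through the other [Ha, Section 2]. Draw the fingers of $E$ as parallel lines that cross over parallel lines for $E'$.

Keeping only the fingers in $I\subset E$ and $I'\subset E'$ amounts to shrinking the disks to two combs. Their spines lie between the two layers, and their teeth reach the lines in $I$ and $I'$. The surgery then switches exactly the crossings in $I\times I'$.

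A switched crossing equals the original one plus $\pm z$ times its smoothing. The sign is determined by the sign of the Hopf link and the directions in which the two fingers pierce its disks. So the term for $(I,I')$ is a sum over subsets $S\subset I\times I'$. The alternating sum over $I$ and $I'$ retains exactly those $S$ that project onto both $E$ and $E'$. Doing this at every Hopf link gives (4.1).

Since $2|S|$ is at least the number of fingers, the order in $\hbar$ of a term is at least half the total weight of its clusters. This gives convergence. ∎

The loops and the pairs in $S$ are the vertices and edges of a ribbon graph. Its faces are the components of $\ell_{K,S}$. If there are $\phi$ faces, put

$$\chi(K,S)=\sum_\alpha(2-r_\alpha)-|S|+\phi .$$

By Lemma 2.1,

$$\text{the term }(K,S)\text{ of (4.1) lies in }\ c_K\,\hbar^{-\chi(K,S)}\,\mathbb Q[[\tau,\hbar]].\tag{4.2}$$

### 4.2 A Gauss–Bonnet inequality

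The ribbon graph maps to $\Gamma$. A corner of a face is *turning* if its two edges lie over different edges of $\Gamma$. Otherwise it is *reversing*. Every finger carries an edge, so the turning corners of a loop are exactly the changes of letter in its cyclic word.

**Lemma 4.2.** *(a) If $n\ge5$ and $K$ is nonempty, then $\chi\le(5-n)/4$.*

*(b) Suppose that $n=3$ and $\Gamma$ has girth $6$. Then $\chi\le0$. If $\chi=0$, then every cluster is a single loop with a pattern of length $3$, and every face is either a hexagon with six turning corners or a bigon with two reversing corners.*

*Proof.* Put $\gamma=4$ in case (a) and $\gamma=6$ in case (b), so that $\Gamma$ has girth at least $\gamma$. Put $\theta=1/2-1/\gamma$. Let $k_\alpha$ count the turning corners of a cluster $\alpha$. Let $k_F$ and $b_F$ count the turning and reversing corners of a face $F$. Since $2|S|=\sum_F(k_F+b_F)$ and $\sum_\alpha k_\alpha=\sum_Fk_F$,

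$$\chi=\sum_\alpha\bigl(2-r_\alpha-\theta k_\alpha\bigr)+\sum_F\Bigl(1-\frac{b_F}{2}-\frac{k_F}{\gamma}\Bigr).$$

A face projects to a closed walk in $\Gamma$ that backtracks exactly at the reversing corners. If $b_F\le1$, the walk contains a cycle, so $k_F+b_F\ge\gamma$. Hence every face term is at most $0$, with equality only for $(k_F,b_F)=(\gamma,0)$ or $(0,2)$.

A loop with $j\ge2$ different letters has at least $j$ turning corners. Since clusters are full, $k_\alpha\ge n-r_\alpha$ always, and $k_\alpha\ge n$ when $r_\alpha=1$.

In case (a) we have $\theta=1/4$, and each cluster term is at most $(5-n)/4$. In case (b) we have $\theta=1/3$. A cluster term is then at most $1-2r_\alpha/3<0$ if $r_\alpha\ge2$, and it equals $1-k_\alpha/3\le0$ if $r_\alpha=1$. ∎

## 5 Proofs

### 5.1 Proof of Theorem 1.2

Call a compact orientable 3-manifold *excellent* if it is Haken and boundary-irreducible and has no essential annulus or torus. A compact hyperbolic manifold with nonempty totally geodesic boundary is excellent. We use three known results.

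* For $n\ge3$ there is a Brunnian string link with $n$ strands whose exterior is hyperbolic with totally geodesic boundary. This is Kawauchi's theorem on almost identical imitations [Ka1, Theorem 1.1], applied to the trivial string link.
* In a compact connected 3-manifold, a proper 1-manifold that meets each boundary sphere in at least two points is homotopic, relative to its ends, to one with excellent exterior [My, Theorem 1.1].
* Suppose that a connected manifold is obtained by gluing excellent manifolds along boundary subsurfaces whose components have negative Euler characteristic. If these subsurfaces and their complements are incompressible, then the manifold is excellent [My, Lemma 2.1].

Put $n=8G+5$, and let $\Gamma$ be the complete bipartite graph $K_{n,n}$, with one color on each edge. Apply the second result to $M_0$ with the vertex balls removed. This gives an embedding of $\Gamma$ whose neighborhood $H$ has excellent exterior. Tie Kawauchi's string link at every vertex, and let $M$ be the manifold of Section 4.1.

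By (4.2) and Lemma 4.2(a),

$$Z_M/Z_{M_0}\in1+\hbar^{2G}\,\mathbb Q[[\tau,\hbar]].$$

Taking logarithms gives $F_{M,g}=F_{M_0,g}$ for $g\le G$.

It remains to see that $M$ is hyperbolic. Let $Y_v$ be the exterior of the string link at the vertex $v$. Its boundary is the union of a sphere with $n$ holes and $n$ once-punctured tori, one for each edge at $v$. Surgery on the Hopf link of an edge glues the two corresponding punctured tori together; this is the surgery description of the composition of cobordisms [CHM, Section 2.3].

So the surgery replaces $H$ by the union of the $Y_v$, glued along punctured tori. All the subsurfaces involved are essential in $\partial Y_v$, hence incompressible in $Y_v$. By the third result this union is excellent. A second application shows that $M$ is excellent.

The manifold $M$ is not Seifert fibered, because the incompressible surface $\partial H$ would then be horizontal and would cut it into interval bundles. By Thurston's theorem [Th], $M$ is hyperbolic.

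To compute $M$, list all embeddings of $\Gamma$ and all string links with $n$ strands, together with sequences of moves proving that they are Brunnian. Every resulting manifold has the required homology and free energy. Hyperbolicity of a closed 3-manifold is decidable [Mn, Ku], and we have shown that the search succeeds. ∎

### 5.2 Proof of Theorem 1.1

By Theorem 1.2 with $G=1$, it is enough to construct from $R$ an integral homology sphere $M$, not necessarily hyperbolic, with the required $F_{M,0}$ and $F_{M,1}$.

*The manifold.* Let $\Gamma$ be the honeycomb on the torus $\mathbb R^2/4\mathbb Z^2$. It has vertices $p^-$ and $p^+$ for $p\in(\mathbb Z/4)^2$. Its edges are the short edges $p^-p^+$, the horizontal edges $p^+(p+e_1)^-$ and the vertical edges $p^+(p+e_2)^-$.

There are $32$ vertices, $48$ edges and $16$ hexagons. Two consecutive steps change each coordinate of $p$ by at most $1$. So every closed walk of length at most $6$ lifts to a closed walk in the plane. Hence $\Gamma$ has girth $6$, and its only $6$-cycles are the hexagons.

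Give $m$ colors to the horizontal edges in the row $p_2=0$ and to the vertical edges in the column $p_1=0$. Give one color to the other horizontal and vertical edges. Color $p^-p^+$ by pairs consisting of a color of the horizontal edge at $p^-$ and a color of the vertical edge at $p^-$.

Each vertex $v$ gets an integer tensor $R_v(c_1,c_2,c_3)$, indexed by the colors of its three edges. Read it as a matrix between the color of the short edge and the pair of the other two colors. We take it to be $R$ at $0^+$ and the identity at every other vertex.

The connected coverings of the torus are the tori $\mathbb R^2/4\Lambda$. By construction,

$$\sum_{\text{edge colorings of the covering }\mathbb R^2/4\Lambda}\ \ \prod_{\text{vertices}}R_v(c_1,c_2,c_3)=P_R(\Lambda).\tag{5.1}$$

Embed the torus in $S^3$ in the standard way. Arrange the balls, tubes and boxes in a translation-invariant manner, with the three edges at each box in counterclockwise order. At the vertex $v$, for each triple of colors, tie the power $\beta^{R_v(c_1,c_2,c_3)}$ of the Borromean braid on the corresponding three strands. Finally give one tube $j$ full twists, where $j$ is an integer fixed below. The resulting manifold $M$ is an integral homology sphere.

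*The surfaces that contribute.* By (4.2) and Lemma 4.2(b), $Z_M$ lies in $\mathbb Q[[\tau,\hbar]]$. Therefore

$$F_{M,0}=0,\qquad \exp F_{M,1}=Z_M\big|_{\hbar=0},$$

where $\tau$ is held fixed. Only terms with $\chi=0$ and without negligible clusters contribute to $Z_M|_{\hbar=0}$. By Proposition 3.3, every cluster in such a term is

$$-R_v(c_1,c_2,c_3)\,\hbar^{-1}t^{-1/2}\,\ell\qquad\text{or}\qquad -R_v(c_1,c_2,c_3)\,\hbar^{-1}t^{-1/2}\,\bar\ell .$$

These loops have one finger over each of their three edges. A bigon would require two pairs in $S$ with the same two fingers, which is impossible. So there are no reversing corners, $S$ is a perfect matching of the fingers, and every face projects bijectively to a hexagon of $\Gamma$.

A face turns one way at a copy of $\ell$ and the other way at a copy of $\bar\ell$, while a hexagon always turns the same way. Hence each component of the ribbon graph consists only of copies of $\ell$ or only of copies of $\bar\ell$. With its faces filled in, it is a covering of the torus with colored edges. Conversely, every finite colored covering, with a choice of $\ell$ or $\bar\ell$ on each component, has $\chi=0$.

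*The weight of a covering.* By Lemma 2.1 we may evaluate each face separately. A face runs through six distinct balls and six distinct tubes. In each ball it is the arc of $\ell$ between two consecutive fingers, which can be made monotone in the height of the box. In each tube it is one of the two arcs of a smoothed crossing. These arcs are unknotted, and changing colors or heights only displaces them in parallel.

So the face is an unknot whose framing depends only on its hexagon. Before twisting, translation invariance makes this framing a constant $k_0$. It depends only on the local picture, not on $R$. Each full twist of the tube adds $1$ to the framings of the two adjacent hexagons. Choose $j=16-8k_0$, so that the sixteen framings add up to $32$.

The sign of an edge in (4.1) depends only on whether the edge is short, horizontal or vertical. Each kind occurs $16$ times per sheet, so the signs multiply to $+1$. Replacing $\ell$ by $\bar\ell$ on a component reverses all its orientations and changes neither the signs nor the framings.

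Apart from the tensors $R_v$, each sheet of the covering therefore contributes, modulo $\hbar$,

$$\bigl(-\hbar^{-1}t^{-1/2}\bigr)^{32}\;z^{48}\;t^{16}\left(\frac{t^{1/2}-t^{-1/2}}{z}\right)^{16}\equiv\bigl(t^{1/2}-t^{-1/2}\bigr)^{16}=x(\tau).$$

*Summation.* This weight does not depend on the order in which the loops are stacked. The factorials in $c_K$ thus turn (4.1), at $\hbar=0$, into a sum over isomorphism classes of colored coverings with a choice of $\ell$ or $\bar\ell$ on each component. Each class is divided by the order of its automorphism group. The logarithm is the same sum over connected coverings.

The covering $\mathbb R^2/4\Lambda$ has $[\mathbb Z^2:\Lambda]$ sheets and as many deck transformations, and it occurs once with $\ell$ and once with $\bar\ell$. By (5.1),

$$F_{M,1}(\tau)=2\sum_\Lambda\frac{P_R(\Lambda)}{[\mathbb Z^2:\Lambda]}\,x(\tau)^{[\mathbb Z^2:\Lambda]}=2\log\zeta_R\bigl(x(\tau)\bigr).$$

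This proves the theorem. ∎

### 5.3 Proof of Corollary 1.3

Gurevich and Koryakov [GK] proved that no algorithm decides whether a finite set of Wang tiles admits a doubly periodic tiling. Let $R$ be the matrix of such a set. If there is no doubly periodic tiling, then $F_{M_R,1}=0$.

If there is one, then $P_R(\Lambda)\ge1$ for every finite index subgroup $\Lambda$ of its period lattice. So the series $\log\zeta_R(x)$ diverges at $x=1$. Both this series and $x(\tau)$ have nonnegative coefficients. Hence the Taylor series of $F_{M_R,1}$ diverges at

$$\tau=2\log\frac{1+\sqrt5}{2}<1,$$

where $x(\tau)=1$. Since $M_R$ is computable from $R$, an algorithm for any of the three questions would decide periodic tileability. ∎

### 5.4 Proof of Corollary 1.4

For $R=(1)$ we have $P_R(\Lambda)=1$. The group $\mathbb Z^2$ has $\sum_{d\mid k}d$ subgroups of index $k$, so

$$\zeta_R(x)=\prod_{k\ge1}(1-x^k)^{-1}.$$

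This product has the unit circle as a natural boundary, and so does $\zeta_R(s^{16})$ as a function of $s$. The map $s\mapsto\tau=2\operatorname{arcsinh}(s/2)$ is holomorphic and injective for $|s|<2$. It carries the unit disk onto the domain in the statement. A continuation of $F_{M,1}$ across any point of the boundary would therefore continue $\zeta_R(s^{16})$ across the unit circle. ∎

## 6 Future directions

### 6.1 The planar limit

Our calculation is exact because a torus has no positive curvature to spend on negligible clusters. On a sphere these clusters can contribute, and our argument does not prove the genus zero analogue of Corollary 1.3.

**Question 6.1.** Is it decidable whether $F_{M,0}=0$?

### 6.2 Higher genus

For the manifold of Corollary 1.4, the higher terms of (4.1) are sums over surfaces that cover the torus away from a bounded number of defects. Counts of branched coverings of a torus are quasimodular [Di].

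**Question 6.2.** Can that manifold be chosen so that every $F_{M,g}$ with $g\ge2$ is a polynomial in quasimodular forms with nome $x(\tau)$, with coefficients that are elementary functions of $\tau$?

### 6.3 Small manifolds

**Question 6.3.** Does the free energy of a hyperbolic homology sphere of small volume, such as a surgery on the figure-eight knot, have a natural boundary in some genus?
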